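\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Self-similar blow-up patterns for a reaction-diffusion equation with weighted reaction: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the existence theorem of Iagar, Mu\~noz and S\'anchez for self-similar blow-up profiles with interface of
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,
$$
where $m>1$, $0<p<1$ and $\sigma>2(1-p)/(m-1)$. We shoot from the maximum point of the profile, where the differential equation is regular, and conclude with the Poincar\'e--Miranda theorem in a rectangle. No invariant manifolds or critical points at infinity are needed, and one construction covers all dimensions $N\geq1$ and both cases $m+p>2$ and $m+p=2$. The same estimates, together with one application of the unstable manifold theorem, also give the classification of the profiles for small and large $\sigma$, with an explicit threshold in the latter case.
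\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 34B16, 35B44, 35C06, 35K65.

\smallskip

\noindent{\bf Keywords and phrases:} reaction-diffusion equations, weighted reaction, blow-up, self-similar solutions, interfaces, two-parameter shooting.

\section{Introduction}

This paper is concerned with the self-similar blow-up solutions of
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,\quad N\geq1,
\end{equation}
for exponents
\begin{equation}\label{range}
m>1,\qquad 0<p<1,\qquad \sigma>\frac{2(1-p)}{m-1}.
\end{equation}

The equation without weight was studied by de Pablo and V\'azquez \cite{dPV90,dPV91}. There, blow-up does not occur, and the sign of $m+p-2$ decides whether supports can propagate with finite speed. Iagar and S\'anchez showed in dimension one that the weight produces compactly supported self-similar solutions which blow up, first for $m+p>2$ \cite{ISa} and then for $m+p=2$ \cite{ISb}. Iagar, Mu\~noz and S\'anchez \cite{IMS} extended these results to every dimension and refined them.

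Their proofs describe a three-dimensional phase space in detail. They use center manifolds, Date's classification of homogeneous quadratic systems \cite{Date}, five critical points at infinity with a bifurcation at $N=2$, and, when $m+p=2$, a parabola of critical points whose vertex needs its own normal form. Phase-space analysis is also the method of later work on other ranges of exponents, such as \cite{ILS,ISS}. We know of no other proof of the results of \cite{IMS}. Our purpose is to derive them from a few differential inequalities.

\medskip

\noindent\textbf{Main results.} The function $u(x,t)=(T-t)^{-\alpha}f(\xi)$, where $\xi=|x|(T-t)^{\beta}$ and
$$
\alpha=\frac{\sigma+2}{L},\qquad\beta=\frac{m-p}{L},\qquad L=\sigma(m-1)+2(p-1)>0,
$$
solves \eqref{eq1} when
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
We set $\kappa=mN-N+2$ and adopt the terminology of \cite{IMS}.

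\begin{definition}\label{def1}
A solution $f$ of \eqref{ODE} is a \textbf{good profile} if, as $\xi\to0$, one of the following holds:
\begin{align}
f(\xi)^{m-1}&=C+\frac{\alpha(m-1)}{2mN}\xi^2+o(\xi^2),\qquad C>0,\label{b1}\\
f(\xi)&\sim\left[\frac{m-1}{2m\kappa}\right]^{1/(m-1)}\xi^{2/(m-1)},\label{b2}\\
f(\xi)&\sim K\xi^{(\sigma+2)/(m-p)},\qquad K>0.\label{b3}
\end{align}
A solution has an \textbf{interface} at $\xi_0\in(0,\infty)$ if it is positive immediately to the left of $\xi_0$ and $f(\xi_0)=(f^m)'(\xi_0)=0$. The interface is of \textbf{Type I} if $f(\xi)\sim C(\xi_0-\xi)^{1/(m-1)}$, and of \textbf{Type II} if $f(\xi)\sim C(\xi_0-\xi)^{1/(1-p)}$, as $\xi\uparrow\xi_0$, for some $C>0$.
\end{definition}

If $m+p=2$, the two types are the same, \eqref{range} requires $\sigma>2$, and we put
$$
\xi_{max}=\xi_{max}(\sigma)=\left(\frac{\beta^2}{4m}\right)^{1/(\sigma-2)}.
$$
The main theorem is \cite[Theorem 1.2]{IMS}.

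\begin{theorem}\label{th.exist}
Assume \eqref{range} and let $N\geq1$.
\begin{itemize}
\item If $m+p>2$, there is a good profile with interface of Type I, and there is one with interface of Type II.
\item If $m+p=2$, a good profile with interface at $\xi_0>0$ exists if and only if $\xi_0\leq\xi_{max}$.
\item If $m+p<2$, no good profile has an interface.
\end{itemize}
\end{theorem}

\noindent\textbf{Classification of the profiles.} With little extra work we also recover \cite[Theorems 1.3 and 1.4]{IMS}.

\begin{theorem}\label{th.small}
Assume \eqref{range} and $m+p\geq2$. There are $\sigma_0,\sigma_*>2(1-p)/(m-1)$, depending on $m$, $p$, $N$, with the following properties.
\begin{enumerate}
\item For every $\sigma$, there are good profiles satisfying \eqref{b3} with interface of Type II.
\item If $\sigma<\sigma_0$, every good profile satisfying \eqref{b2} or \eqref{b3} has an interface of Type II, and some good profile satisfying \eqref{b1} has an interface of Type I.
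\item For every $\sigma$, exactly one good profile satisfies \eqref{b2}. If $m+p>2$ and $\sigma=\sigma_*$, it has an interface of Type I.
\item If $m+p=2$ and $\sigma<\sigma_0$, each of \eqref{b1}, \eqref{b2}, \eqref{b3} is satisfied by some good profile with interface.
\item If $m+p=2$ and $2<\sigma\leq\sigma_*$, the profile satisfying \eqref{b2} has an interface at a point $\xi_0(\sigma)$. As $\sigma$ runs over $(2,\sigma_*]$, the ratio $\xi_0(\sigma)/\xi_{max}(\sigma)$ takes every value in $(0,1]$, and $\xi_0(\sigma)$ takes every value in $(0,\xi_{max}(\sigma_*)]$.
\end{enumerate}
\end{theorem}

In \cite{IMS}, Part 5 says that each $\xi_0\in(0,\xi_{max}]$ is reached for some $\sigma$. Since $\xi_{max}$ itself depends on $\sigma$, we have stated both natural readings.

\begin{theorem}\label{th.large}
Assume \eqref{range} and
$$
\sigma\geq\sigma_1:=\frac{2(1-p)}{m-1}+\frac{30m(m-p)\kappa}{(m-1)^2}.
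$$
Then every good profile with interface satisfies \eqref{b3}.
\end{theorem}

\noindent\textbf{The method and its sources.} Equation \eqref{ODE} is singular at the origin and degenerate at an interface, so shooting from either end requires constructing a family of local solutions there. We start instead at the maximum of the profile and use its position and height as two parameters. On each side of the maximum, the solution can miss the desired behavior in two mutually exclusive ways, each of which is an open condition. The Poincar\'e--Miranda theorem gives a solution that avoids all four. It then suffices to identify the behavior of this given solution at its two ends.

Several ingredients are borrowed. Up to constant factors, the variables $X$, $Y$, $Z$ below are those of \cite{ISa,IMS}, and $R$ is used in \cite{ISc} for $p>1$. The barriers $Y=-1/2$ and $Y=\gamma/N$, and the upper bounds of Lemma \ref{lem.origin}(i), have counterparts in \cite{IMS}. Lemma \ref{lem.P2} and the connectedness argument in $\sigma$ follow \cite{IMS}. Two-parameter topological shooting is classical, see McLeod and Serrin \cite{MS}. The comparison of extrema in Lemma \ref{lem.origin} is a form of the fluctuation method \cite{HHG}. Lemma \ref{lem.test} combines division by the sublinear term, as in \cite{BK}, with the test function method \cite{MP}. No result of these papers is assumed.

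\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.local} contains the local estimates, and Section \ref{sec.exist} completes the proof of Theorem \ref{th.exist}. The classification is carried out in Sections \ref{sec.small} and \ref{sec.large}.

\section{The variables. Local analysis}\label{sec.local}

Let $\gamma=\alpha/\beta=(\sigma+2)/(m-p)$. Then
\begin{equation}\label{gamma}
(m-1)\gamma-2=\sigma-(1-p)\gamma=\frac1\beta>0.
\end{equation}
For a positive solution of \eqref{ODE} we define
$$
X=\frac m\beta\xi^{-2}f^{m-1},\quad Y=\frac m\beta\xi^{-1}f^{m-2}f',\quad R=\frac1\beta\xi^{\sigma}f^{p-1},\quad V=\frac YX=\frac{\xi f'}{f},\quad Z=XR.
$$
These are functions of $\xi$, and a dot denotes $\xi\,d/d\xi$. Dividing \eqref{ODE} by $\beta f$ gives the second equation of the system
\begin{equation}\label{syst}
\left\{\begin{array}{l}
\dot X=(m-1)Y-2X,\\
\dot Y=\gamma-R-NY-V(1+Y),\\
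\dot R=R\,[\sigma-(1-p)V],
\end{array}\right.
\end{equation}
and the other two follow from the definitions. We also record that
\begin{equation}\label{pressure}
(f^{m-1})'=\frac{(m-1)\beta}{m}\,\xi Y,\qquad Z=\frac{m}{\beta^2}\xi^{\sigma-2}f^{m+p-2}.
\end{equation}

\begin{lemma}\label{lem.basic}
Every positive solution of \eqref{ODE} has the following properties.
\begin{itemize}
\item[(a)] Where $V\geq\gamma$ we have $\dot V<-mV^2/2$, and where $Y\geq\gamma/N$ we have $\dot Y<-N(Y-\gamma/N)$. Hence each of the inequalities $V<\gamma$ and $Y<\gamma/N$ persists as $\xi$ increases.
\item[(b)] Where $V\leq\gamma$ we have $\dot R\geq R/\beta$.
\item[(c)] There is a positive function $\mu$ such that $(\mu Y)^{\textstyle\cdot}=\mu(\gamma-R)$.
\item[(d)] The flux $\Phi=\xi^Nf(1+Y)=\xi^Nf+\beta^{-1}\xi^{N-1}(f^m)'$ satisfies $\dot\Phi=\xi^Nf(\gamma+N-R)$.
\end{itemize}
\end{lemma}

\begin{proof}
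By \eqref{syst}, $\dot V=(\gamma-V-R)/X-V(mV+N-2)$, and $m\gamma>2$ by \eqref{gamma}. This gives the first inequality. The rest is read from \eqref{gamma} and \eqref{syst}, with $\dot\mu/\mu=N+(1+Y)/X$.
\end{proof}

By (d), a solution can be continued as long as $\xi$ and $f$ remain in compact subsets of $(0,\infty)$.

\subsection{Behavior at the origin}

Set $Y_*=1/(\beta\kappa)$ and $X_*=(m-1)Y_*/2$. Then \eqref{b2} means that $X\to X_*$ as $\xi\to0$.

\begin{lemma}[Local analysis near the origin]\label{lem.origin}
Let $f$ be a positive solution on $(0,\xi_1]$ such that
\begin{equation}\label{adm}
0\leq V\leq\gamma,\qquad Y\leq\gamma/N
\end{equation}
on this interval. Then $f$ is a good profile. Moreover, on $(0,\xi_1]$:
\begin{itemize}
\item[(i)] if $f(0)=0$, then $X\leq X_*$ and $Y\leq Y_*$;
\item[(ii)] if \eqref{b3} fails, then $\min\{X/X_*,Y/Y_*\}\geq1-(m-1)\beta R$ and $X\geq c$, where $c>0$ depends only on $m$, $p$, $\sigma$, $N$ and an upper bound for $R(\xi_1)$.
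\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1. Either \eqref{b3} holds or $X\geq c$.} By Lemma \ref{lem.basic}(b), $R$ is increasing, $R\to0$ as $\xi\to0$, and $I(\xi):=\int_0^\xi R(\zeta)\,d\zeta/\zeta\leq\beta R(\xi_1)$. By \eqref{adm}, $f$ is nondecreasing and $g:=\xi^{-\gamma}f$ is nonincreasing. If $g$ is bounded, \eqref{b3} holds. Suppose then that $g\to\infty$ as $\xi\to0$. The second equation of \eqref{syst} can be written as
\begin{equation}\label{logg}
(\ln g+Y)^{\textstyle\cdot}=-R-(N+V)Y.
\end{equation}
Since $Y$ and $I$ are bounded, the function $G=(ge^{Y+I})^{1-m}$ lies between two positive multiples of $g^{1-m}=m\xi^{1/\beta}/(\beta X)$. By \eqref{logg},
$$
\dot G=(m-1)(N+V)V\,XG\leq C\xi^{1/\beta}.
$$
As $G\to0$ at the origin, integration gives $G\leq C\beta\xi^{1/\beta}$, that is, $X\geq c$.

\smallskip

\noindent\textbf{Step 2. Comparison of extrema.} If $\phi$ is $C^1$ and bounded above on $(0,a]$, there is a sequence along which $\phi\to\sup\phi$ and $\liminf\dot\phi\geq0$. Otherwise, for some $\delta>0$, we would have $\dot\phi\leq-\delta$ wherever $\phi>\sup\phi-\delta$, and $\phi$ would tend to $+\infty$ at the origin. We use this fact with the increasing function
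$$
\ell(y):=Ny+\frac{2(1+y)}{m-1}=\gamma+\frac{y/Y_*-1}{(m-1)\beta}.
$$

If $f(0)=0$, then $X$ is bounded, by \eqref{pressure} and \eqref{adm}. Let $\overline X$, $\overline Y$ be the suprema of $X$, $Y$ on $(0,\xi_1]$. Taking $\phi=X$ and then $\phi=Y$, we get from \eqref{syst}
$$
2\overline X\leq(m-1)\overline Y,\qquad \gamma\geq N\overline Y+\overline Y(1+\overline Y)/\overline X\geq\ell(\overline Y).
$$
This proves (i). If \eqref{b3} fails, fix $a\leq\xi_1$ and let $\underline X\geq c$ and $\underline Y\geq0$ be the infima on $(0,a]$. Taking $\phi=-X$ and $\phi=-Y$, we get
$$
2\underline X\geq(m-1)\underline Y,\qquad \gamma-R(a)\leq N\underline Y+\underline Y(1+\underline Y)/\underline X\leq\ell(\underline Y).
$$
This proves (ii) at the point $a$.

\smallskip

\noindent\textbf{Step 3. Conclusion.} Suppose that \eqref{b3} fails, and let $\xi\to0$. If $f(0)=0$, then (i) and (ii) give $(X,Y)\to(X_*,Y_*)$, so \eqref{b2} holds. If $f(0)>0$, then $X\to\infty$ and $V\to0$, so $(\xi^NY)^{\textstyle\cdot}=\xi^N(\gamma+o(1))$. Since $Y$ is bounded, it follows that $Y\to\gamma/N$, and \eqref{pressure} yields \eqref{b1}.
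\end{proof}

\subsection{Behavior at a vanishing point}

Suppose that a positive solution tends to zero as $\xi\uparrow\xi_0\in(0,\infty)$. Then $X\to0$, $R\to\infty$ and $Z\to Z_0$, where
\begin{equation}\label{Z0}
Z_0=\begin{cases}0&\text{if }m+p>2,\\ \frac14(\xi_0/\xi_{max})^{\sigma-2}&\text{if }m+p=2,\\ \infty&\text{if }m+p<2.\end{cases}
\end{equation}

\begin{lemma}[Local analysis near a zero]\label{lem.zero}
If $\xi_0$ is not an interface, then $Y\to-\infty$. If it is an interface, then $Z_0\leq1/4$ and $Y$ tends to a root $y_0$ of $y^2+y+Z_0=0$. The interface is of Type I if $y_0\neq0$, and of Type II if $y_0=0$.
\end{lemma}

\begin{proof}
Near $\xi_0$, both $\mu Y$ and $\Phi$ are strictly decreasing, by Lemma \ref{lem.basic}. Thus $Y$ has a fixed sign there, which must be negative, and $\Phi$ has a limit $\beta^{-1}\xi_0^{N-1}(f^m)'(\xi_0)\leq0$. If this limit is negative, there is no interface and $Y\to-\infty$. If it is zero, there is an interface and $\Phi>0$, so $-1<Y<0$ near $\xi_0$.

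In the latter case, define $\eta$ by $d\eta=d\xi/(\xi X)$. Since $d(\ln f)/d\eta=Y>-1$ and $f\to0$, we have $\eta\to\infty$. Moreover,
\begin{equation}\label{Yeta}
\frac{dY}{d\eta}=X\dot Y=-(Y^2+Y+Z)+X(\gamma-NY).
\end{equation}
The right-hand side is at most $1/4-Z+o(1)$ and $Y$ is bounded, so $Z_0\leq1/4$. Therefore $dY/d\eta=-(Y^2+Y+Z_0)+o(1)$. A level which is not a root can eventually be crossed in only one direction. Hence $Y$ converges, and its limit $y_0$ is a root because $\eta\to\infty$.

If $y_0\neq0$, then \eqref{pressure} gives Type I. If $y_0=0$, the quotient $U=Y/Z$ solves
$$
\frac{dU}{d\eta}=-1+\frac{\gamma-NY}{R}-\big[1+(m+p-1)Y+(\sigma-2)X\big]U=-1+o(1)-(1+o(1))U.
$$
So $U\to-1$, and $(f^{1-p})'=(1-p)\beta^{-1}\xi^{\sigma-1}U$ has a finite negative limit. This is Type II.
\end{proof}

The next estimate forces a decreasing solution to vanish soon after $R$ becomes large. We call a constant \emph{uniform} if, for fixed $m$, $p$, $N$, it can be chosen independently of $\sigma$ on bounded subsets of the range \eqref{range}.

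\begin{lemma}\label{lem.test}
For each $\lambda>1$ there is a uniform constant $C_\lambda$ such that every solution which is positive and nonincreasing on $[a,\lambda a)$ satisfies $R(a)\leq C_\lambda(1+X(a))$.
\end{lemma}

\begin{proof}
Divide \eqref{ODE} by $f^p$ and discard the nonnegative term $mpf^{m-p-2}(f')^2$ to obtain
$$
\xi^\sigma\leq\beta\gamma f^{1-p}-\frac{\beta}{1-p}\xi(f^{1-p})'-\frac{m}{m-p}\Big[(f^{m-p})''+\frac{N-1}{\xi}(f^{m-p})'\Big].
$$
Multiply by $a^{-1}\varphi(\xi/a)$, where $0\leq\varphi\in C_c^\infty(1,\lambda)$ has integral one, and integrate by parts to move all derivatives off $f$. This gives $a^\sigma\leq C[\beta f(a)^{1-p}+a^{-2}f(a)^{m-p}]$ with $C$ uniform. Now divide by $\beta f(a)^{1-p}$.
\end{proof}

\section{Existence of good profiles with interface}\label{sec.exist}

The non-existence statements of Theorem \ref{th.exist} follow from \eqref{Z0} and the inequality $Z_0\leq1/4$ of Lemma \ref{lem.zero}. From now on we assume $m+p\geq2$.

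The map $(\ln\xi,\ln f)\mapsto(\ln X,\ln R)$ is affine with determinant $-L\neq0$. Hence, for each
$$
P=(X_1,R_1)\in\mathcal S:=(0,\infty)\times[\gamma,\infty),
$$
there are a unique $\xi_1>0$ and a unique maximal positive solution $f_P$ of \eqref{ODE} such that
$$
X(\xi_1)=X_1,\qquad Y(\xi_1)=0,\qquad R(\xi_1)=R_1.
$$
This is a regular Cauchy problem, so $\xi_1$ and $f_P$ depend continuously on $P$ and $\sigma$. Openness is understood relative to $\mathcal S$.

\subsection{Shooting towards the origin}

Consider the open sets
\begin{align*}
\mathcal A&=\{P\in\mathcal S:\ Y<0\text{ at some }\xi<\xi_1\},\\
\mathcal B&=\{P\in\mathcal S:\ V>\gamma\text{ or }Y>\gamma/N\text{ at some }\xi<\xi_1\},
\end{align*}
and put $\mathcal G=\mathcal S\setminus(\mathcal A\cup\mathcal B)$ and $R^*=3\gamma e^\sigma$.

\begin{lemma}\label{lem.left}
The sets $\mathcal A$ and $\mathcal B$ are disjoint. We have $P\in\mathcal A$ if $R_1=\gamma$, and $P\in\mathcal B$ if $R_1\geq R^*$. If $P\in\mathcal G$, then $f_P$ satisfies \eqref{adm} on $(0,\xi_1]$ and is a good profile.
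\end{lemma}

\begin{proof}
We use Lemma \ref{lem.basic} throughout. Suppose that $Y(a)<0$ for some $a<\xi_1$. On $[a,\xi_1]$ we then have $V<\gamma$ and $Y<\gamma/N$, and $R$ increases. Since $\mu Y$ rises from a negative value to zero, $R(a)<\gamma$. Moving to the left from $a$, as long as $Y<0$ we have $R<\gamma$, and thus $\mu Y\leq(\mu Y)(a)<0$. So $Y<0$ everywhere to the left of $a$, and $P\notin\mathcal B$.

If $R_1=\gamma$, then $R<\gamma$ just to the left of $\xi_1$. Thus $\mu Y$ increases there, and $P\in\mathcal A$.

Note that $f_P$ can be continued to the left as long as $0\leq V\leq\gamma$. Suppose that $R_1\geq R^*$ and $P\notin\mathcal B$. Moving from $\xi_1$ to $\xi_1/e$, as long as $Y\geq0$ we have $\dot R\leq\sigma R$, hence $R\geq3\gamma$ and $\dot Y\leq-2\gamma$. So $Y$ stays positive and $Y(\xi_1/e)\geq2\gamma$, contradicting $P\notin\mathcal B$.

Finally, if $P\in\mathcal G$, then $f_P$ extends to $(0,\xi_1]$ and satisfies \eqref{adm}, so Lemma \ref{lem.origin} applies.
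\end{proof}

\subsection{Shooting towards the interface}

\begin{lemma}\label{lem.right}
Let $P\in\mathcal S$.
\begin{itemize}
\item[(a)] To the right of $\xi_1$, the solution $f_P$ decreases and reaches zero at a finite point $\xi_0(P)$, which depends continuously on $P$.
\item[(b)] This point is an interface if and only if $Y\geq-1$ on $[\xi_1,\xi_0)$. If $Y(a)>-1/2$ and $Z\leq1/4$ on $[a,\xi_0)$ for some $a\in[\xi_1,\xi_0)$, it is an interface of Type II.
\item[(c)] The set $\mathcal N=\{P: f_P\text{ has no interface}\}$ is open. If $m+p>2$, so is the set $\mathcal T=\{P: f_P\text{ has an interface of Type II}\}$.
\item[(d)] There is a uniform constant $\varepsilon\in(0,1)$ such that, if $X_1\leq\varepsilon$ and $R_1\leq R^*$, then $Z\leq X_1/(4\varepsilon)$ on $[\xi_1,\xi_0)$ and $P\in\mathcal T$.
\end{itemize}
The continuity in (a) and the openness in (c) also hold jointly in $(P,\sigma)$.
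\end{lemma}

\begin{proof}
(a) For $\xi>\xi_1$, Lemma \ref{lem.basic} shows in turn that $V<\gamma$, that $R$ increases, and that $Y<0$. Hence $f_P$ and $X$ decrease, and $R\geq\gamma(\xi/\xi_1)^\sigma$. If $f_P>0$ on $[\xi_1,2a)$ with $a\geq\xi_1$, Lemma \ref{lem.test} gives $\gamma(a/\xi_1)^\sigma\leq C_2(1+X_1)$. So $f_P$ vanishes at a point $\xi_0$ with
\begin{equation}\label{ratio}
(\xi_0/\xi_1)^\sigma\leq C(1+X_1),
\end{equation}
where $C$ is uniform. By continuous dependence, $\xi_0$ is lower semicontinuous. Given $\lambda>1$, choose $a\in(\xi_1,\xi_0)$ so close to $\xi_0$ that $R(a)>C_\lambda(1+X(a))$. This inequality persists for nearby parameters, so by Lemma \ref{lem.test} their solutions vanish before $\lambda a<\lambda\xi_0$. Thus $\xi_0$ is continuous.

(b) We have $\Phi(\xi_1)>0$. Since $R$ increases, Lemma \ref{lem.basic}(d) shows that once $\Phi$ is negative it keeps decreasing, and there is no interface. Together with Lemma \ref{lem.zero}, this proves the first claim. By \eqref{Yeta}, $\dot Y>0$ wherever $Y=-1/2$ and $Z\leq1/4$. So under the second hypothesis $Y>-1/2$ on $[a,\xi_0)$, and Lemma \ref{lem.zero} gives an interface. If $m+p>2$, then $y_0=0$; if $m+p=2$, the two types coincide.

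(c) By (b), $P\in\mathcal N$ exactly when $Y<-1$ at some $\xi>\xi_1$, which is an open condition. If $m+p>2$ and $P\in\mathcal T$, then $Y\to0$ at $\xi_0$. Choose $a\in(\xi_1,\xi_0)$ with
$$
Y(a)>-\frac12,\qquad \frac{m}{\beta^2}\,a^{-2}\xi_0(P)^\sigma f_P(a)^{m+p-2}<\frac14.
$$
By (a), both inequalities persist for nearby parameters. They imply the hypothesis in (b), by \eqref{pressure}.

(d) For $X_1\leq1$ and $R_1\leq R^*$, \eqref{pressure} and \eqref{ratio} give $Z\leq X_1R_1(\xi_0/\xi_1)^\sigma\leq2CR^*X_1$. Take $\varepsilon\leq1/(8CR^*)$ and apply (b) with $a=\xi_1$.

Since $C_\lambda$ is uniform, the arguments for (a) and (c) allow $\sigma$ to vary as well.
\end{proof}

\begin{lemma}\label{lem.cross}
Let $P\in\mathcal S$ and $a\leq\xi_1$, and assume that $f_P$ satisfies \eqref{adm} on $[a,\xi_1]$. If, for some $\theta>0$,
\begin{equation}\label{cross}
X(a)\geq me^{2\theta},\qquad \beta R(a)(e^{\theta/\beta}-1)\geq(\theta+1)(\gamma+N+1),
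\end{equation}
then $P\in\mathcal N$.
\end{lemma}

\begin{proof}
Otherwise $Y\geq-1$ on $[a,\xi_0)$, so $\xi^2(X+(m-1)/2)$ is nondecreasing by \eqref{syst}. It follows that $\xi_0>ae^\theta$ and $X\geq1$ on $[a,ae^\theta]$. On this interval $-Y(1+Y)/X\leq1/4$, so $\dot Y\leq\gamma+N+1-R$. Also $R\geq R(a)(\xi/a)^{1/\beta}$ by Lemma \ref{lem.basic}(b). Integration gives the contradiction
$$
Y(ae^\theta)\leq\gamma+\theta(\gamma+N+1)-\beta R(a)(e^{\theta/\beta}-1)\leq-N-1.
$$
\end{proof}

\subsection{Proof of Theorem \ref{th.exist}}

We use the planar Poincar\'e--Miranda theorem \cite{Ku}. It states that two continuous real functions on a closed rectangle have a common zero, provided the first is nonpositive on the bottom side and nonnegative on the top side, and the second is nonpositive on the left side and nonnegative on the right side.

Let $Q=[x_-,x_+]\times[\gamma,R^*]$ with $0<x_-<x_+$. The function ${\rm dist}(\cdot,Q\setminus\mathcal B)-{\rm dist}(\cdot,Q\setminus\mathcal A)$ is negative on $\mathcal A\cap Q$ and positive on $\mathcal B\cap Q$. By Lemma \ref{lem.left}, these sets contain the bottom and the top side of $Q$, respectively. Building the second function in the same way, we obtain the following principle.
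\begin{quote}
$(*)$ If $\mathcal C$ and $\mathcal D$ are disjoint open sets containing the left and the right side of $Q$, respectively, then some $P\in\mathcal G$ belongs to neither of them.
\end{quote}

\noindent\textbf{The case $m+p>2$.} Each vertical segment $\{x\}\times[\gamma,R^*]$ is connected and joins $\mathcal A$ to $\mathcal B$, so it meets $\mathcal G$. For $x\leq\varepsilon$ this gives a good profile with interface of Type II, by Lemma \ref{lem.right}(d).

Next fix $\theta$ so large that $\beta\gamma(e^{\theta/\beta}-1)\geq(\theta+1)(\gamma+N+1)$, and take $x_-=\varepsilon$, $x_+=me^{2\theta}$. The left side of $Q$ lies in $\mathcal T$. The right side lies in $\mathcal N$, by Lemma \ref{lem.cross} with $a=\xi_1$. By $(*)$, some good profile has an interface which is not of Type II. By Lemma \ref{lem.zero}, it is of Type I.

\medskip

\noindent\textbf{The case $m+p=2$.} Now $Z=\frac14(\xi/\xi_{max})^{\sigma-2}$ is an increasing function of $\xi$ alone. Given $\bar\xi\in(0,\xi_{max}]$, let
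$$
\mathcal C=\{P:\xi_0(P)<\bar\xi\},\qquad\mathcal D=\{P:\xi_0(P)>\bar\xi\}.
$$
For $x_-$ small, the left side of $Q$ lies in $\mathcal C$, by Lemma \ref{lem.right}(d). For $x_+>1/(4\gamma)$, on the right side we have $Z(\xi_1)>1/4$, hence $\xi_0>\xi_1>\xi_{max}$. By $(*)$, some good profile vanishes exactly at $\bar\xi$. Since $Z\leq1/4$ on $[\xi_1,\bar\xi)$, this point is an interface, by Lemma \ref{lem.right}(b). The proof of Theorem \ref{th.exist} is complete. \qed

\section{Classification of profiles for $\sigma$ small}\label{sec.small}

It suffices to consider good profiles up to their first positive zero. Indeed, a solution cannot leave zero with $(f^m)'=0$ at a point $\xi>0$: just to the right of it, Lemma \ref{lem.basic}(d) would give $\Phi<0$, hence $f'<0$. We first check that the shooting finds all good profiles.

\begin{lemma}\label{lem.all}
Every good profile is equal to $f_P$ for some $P\in\mathcal G$.
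\end{lemma}

\begin{proof}
In all three cases of Definition \ref{def1}, we have for small $\xi$
\begin{equation}\label{quad}
0<f(\xi)^{m-1}-f(0)^{m-1}=O(\xi^2).
\end{equation}
We apply Lemma \ref{lem.basic}(a) towards the origin. If $V\geq\gamma$ at some point, then $V$ blows up at a smaller positive $\xi$, which is impossible. If $Y>\gamma/N$ at some point, then $Y\geq\delta\xi^{-N}$ to its left for some $\delta>0$, contradicting \eqref{pressure} and \eqref{quad}. Thus $V<\gamma$ and $Y\leq\gamma/N$.

Consequently $R\to0$ at the origin, so $\mu Y$ is strictly increasing near it. Hence $Y$ has a fixed sign there, which is positive by \eqref{quad}. If $Y$ never vanished, $f$ would be global and $\dot Y\leq\gamma-R\to-\infty$, which is absurd. At the first zero $\xi_1$ of $Y$ we have $\dot Y\leq0$, that is, $R\geq\gamma$. So $P=(X(\xi_1),R(\xi_1))$ lies in $\mathcal G$.
\end{proof}

The next lemma uses the unstable manifold theorem \cite[Chapter 2]{PdM} in the following form. Suppose that an equilibrium of a smooth vector field has one simple positive eigenvalue and that all the others have negative real part. Then exactly two orbits emanate from it, in the two directions of the unstable eigenvector, and the local unstable manifold which they form depends continuously on parameters.

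\begin{lemma}\label{lem.P2}
For every $\sigma$, exactly one good profile satisfies \eqref{b2}. Its parameter $P(\sigma)\in\mathcal G$ depends continuously on $\sigma$.
\end{lemma}

\begin{proof}
Each orbit of \eqref{syst} in $\{X>0,R>0\}$ represents exactly one solution of \eqref{ODE}. By Lemmas \ref{lem.all} and \ref{lem.origin}, this solution satisfies \eqref{b2} if and only if the orbit emanates from the equilibrium $(X_*,Y_*,0)$. The linearization there is block triangular. Its $(X,Y)$ block has negative trace and determinant $2N+4/(m-1)>0$, and the remaining eigenvalue is $L/(m-1)>0$. So exactly one orbit emanates into $\{R>0\}$, and it depends continuously on $\sigma$. It first meets $\{Y=0\}$ transversally, because $R_1>\gamma$ on $\mathcal G$. Hence $P(\sigma)$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}, Parts 1, 2 and 4]
Recall that $R_1<R^*$ on $\mathcal G$, and that $X_1$ takes every positive value on $\mathcal G$. Let $c$ be the constant of Lemma \ref{lem.origin}(ii) for the bound $R^*$. If $P\in\mathcal G$ and $X_1<\min\{c,\varepsilon\}$, then $f_P$ satisfies \eqref{b3} and has an interface of Type II. This is Part 1.

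As $\sigma\downarrow2(1-p)/(m-1)$, we have $\beta\to\infty$ and $X_*\to0$, while $\varepsilon$ is uniform. Choose $\sigma_0$ such that $X_*<\varepsilon$ for $\sigma<\sigma_0$. By Lemmas \ref{lem.all} and \ref{lem.origin}(i), every good profile with $f(0)=0$ then has $X_1<\varepsilon$, hence an interface of Type II. If $m+p>2$, the Type I profile of Theorem \ref{th.exist} must therefore satisfy \eqref{b1}. If $m+p=2$, a point of $\mathcal G$ with $X_1=\varepsilon$ gives a profile with interface satisfying \eqref{b1}. This proves Part 2. Part 4 follows from Parts 1 and 2 and Lemma \ref{lem.P2}.
\end{proof}

\section{Classification of profiles for $\sigma$ large}\label{sec.large}

\begin{proof}[Proof of Theorem \ref{th.large}]
The statement is empty for $m+p<2$. Put $k=1/\beta$, so that the hypothesis reads $k\geq30m\kappa/(m-1)$. By Lemma \ref{lem.all}, it is enough to consider a profile $f_P$, with $P\in\mathcal G$, for which \eqref{b3} fails. By \eqref{gamma}, $k/(2(m-1))<\gamma\leq R_1$, so there is $a<\xi_1$ with $R(a)=k/(2(m-1))$. Lemma \ref{lem.origin}(ii) gives
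$$
X(a)\geq\frac{X_*}2=\frac{(m-1)k}{4\kappa}\geq\frac{15m}2>me^2.
$$
For $\theta=1$, the second condition in \eqref{cross} becomes $e^k-1\geq4(k+2)+4(m-1)(N+1)$. It holds because $k\geq30\kappa>60$, which makes the right-hand side at most $5k$. By Lemma \ref{lem.cross}, $f_P$ has no interface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}, Parts 3 and 5]
The uniqueness in Part 3 is Lemma \ref{lem.P2}. Let $m+p>2$. The sets $\{\sigma:P(\sigma)\in\mathcal T\}$ and $\{\sigma:P(\sigma)\in\mathcal N\}$ are disjoint, and they are open by Lemmas \ref{lem.right} and \ref{lem.P2}. They are nonempty by Part 2 and Theorem \ref{th.large}. So some $\sigma_*$ lies in neither, and the corresponding interface is of Type I.

Now let $m+p=2$. The function $\xi_0(\sigma):=\xi_0(P(\sigma))$ is continuous. By Lemmas \ref{lem.zero} and \ref{lem.right}(b), $\xi_0(\sigma)$ is an interface if and only if $\xi_0(\sigma)\leq\xi_{max}(\sigma)$. By Theorem \ref{th.large}, this fails for large $\sigma$. As $\sigma\downarrow2$ we have $\xi_{max}(\sigma)\to\infty$, and we claim that $\xi_0(\sigma)\to0$. Part 5 then follows from the intermediate value theorem, with $\sigma_*$ the smallest solution of $\xi_0(\sigma)=\xi_{max}(\sigma)$.

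To prove the claim, put $\tau=\xi^{1/\beta}$ and $w=(ge^Y)^{m-1}$ on $(0,\xi_1]$, where again $g=\xi^{-\gamma}f$. Since $1-p=m-1$, we have $wR\geq\tau/\beta=\dot\tau$. So \eqref{logg} shows that $\tau+w/(m-1)$ is nonincreasing. By Lemma \ref{lem.origin}(i), $w/(m-1)\leq e^{(m-1)Y_*}/(2m\kappa\tau)$. If $\xi_1^{1/\beta}>1/2$, we compare the values at $\xi_1$ and at $\tau=1/2$. In every case we obtain
$$
\xi_1^{1/\beta}\leq\frac12+\frac{e^{(m-1)Y_*}}{m\kappa}\longrightarrow\frac12+\frac1{m\kappa}<1\qquad\text{as }\sigma\downarrow2.
$$
Since $\beta\to\infty$, it follows that $\xi_1\to0$. As $X_1\leq X_*\to0$, \eqref{ratio} gives $\xi_0(\sigma)\to0$.
\end{proof}

\end{document}
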